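\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\widetilde}
\newcommand{\PT}{\mathcal{PT}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Common eigenvalues of anharmonic oscillators]
{Anharmonic oscillators in the complex plane, common eigenvalues, and sparse spectral data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the spectra of two Schr\"odinger operators with complex polynomial potentials of arbitrary degrees at least $3$, under decaying boundary conditions along two rays. We prove that either one spectrum is contained in the other up to finitely many points, or only $O(\log\log X)$ of the first $X$ eigenvalues are common. The bound persists if the $n$th eigenvalue is allowed an error $n^{-K}$ with $K$ large, and in this form it is optimal. In the family studied by Shin, the first alternative arises only from translation, reflection, an explicit Darboux transformation, and one family of sextics. We also show that a number of large eigenvalues depending only on the degree, given with their indices, determines the potential up to the first three of these.
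\end{abstract}

\maketitle

\begin{center}
{\it 2020 Mathematics Subject Classification: 34L20, 34A55, 34M40, 81Q12}\\
{\it Key words: anharmonic oscillators, inverse spectral problems, $\PT$-symmetry}
\end{center}

\section{Introduction}
In this paper, we ask how many eigenvalues two anharmonic oscillators can share. We complete the asymptotic formula of Shin \cite{Shin} to an exact equation with an expansion to all orders (see Theorem \ref{thm1}). From it we deduce that an extremely thin set of eigenvalues, given without indices, already determines the oscillator (see Theorems \ref{thm2} and \ref{thm3}). When the indices are known, finitely many eigenvalues suffice (see Theorem \ref{thm4}).

Let $m\geq3$ and $1\leq\ell\leq m-1$ be integers, and let
$$V(z)=\kappa(-1)^\ell(iz)^m-P(iz),\qquad P(z)=a_1z^{m-1}+\dots+a_m,$$
where $\kappa>0$ and $a=(a_1,\dots,a_m)\in\C^m$. The {\it oscillator} $H=H(m,\ell,V)$ is the eigenvalue problem
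\begin{equation}\label{ode}
-u''+Vu=\lambda u,\qquad u\to0\ \text{ along }\ \arg z=-\frac\pi2\pm\frac{(\ell+1)\pi}{m+2}.
\end{equation}
The family in \cite{Shin} is $\kappa=1$. We allow any $\kappa>0$, so that the case $\ell=\frac m2$ covers all confining real polynomials of degree at least $4$ on $\R$. Put
$$\rho=\frac12+\frac1m,\qquad\theta=\frac{2\pi}{m+2},\qquad\omega=e^{i\theta}.$$
The eigenvalues are the zeros of an entire function of order $\rho$ \cite{Sibuya}. They form a multiset $\sigma(H)=\{\lambda_n\}$, which we number by nondecreasing modulus. As in \cite{Shin}, the first index depends only on $m$ and $\ell$. Objects belonging to a second oscillator $\wt H=H(\wt m,\wt\ell,\wt V)$ carry a tilde.

The main theorem of \cite{Shin} expresses $n$ in powers of $\lambda_n$ with an error $O(\lambda_n^{-\rho})$. Under the hypothesis $\gcd(m,\ell)=1$, Shin derived two inverse results from it. If two oscillators with the same $m,\ell$ satisfy $\lambda_n-\wt\lambda_n\to0$, then their potentials are translates. If infinitely many eigenvalues are real, then a translate of $V$ is $\PT$-symmetric, that is, satisfies $\overline{V(-\bar z)}=V(z)$. We begin by removing the error term.

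\begin{theorem}\label{thm1}
There is an entire function $Y$ with infinitely many zeros, and a branch $N$ of $-\frac1{2\pi i}\log(-Y)$, defined for large $\lambda$ in each closed subsector of $-\theta<\arg\lambda<2\pi-\theta$, such that
$$N(\lambda_n)=n\quad\text{for all large }n.$$
There is also a formal series $F=\sum_{j\geq0}\gamma_j\lambda^{\rho-\frac j{2m}}$ such that in each of these subsectors, for all $J\geq0$,
\begin{equation}\label{gevrey}
\Big|N(\lambda)-\sum_{j<J}\gamma_j\lambda^{\rho-\frac j{2m}}\Big|
\leq C_0^{J+1}\,\Gamma\Big(1+\frac J{m+2}\Big)|\lambda|^{\rho-\frac J{2m}}.
\end{equation}
The $\gamma_j$ are polynomials in $a$ and $\kappa^{\pm1/(m(m+2))}$. The function $N$ is holomorphic in $(\kappa,a)$, and all bounds are locally uniform in $(\kappa,a)$.
\end{theorem}

Our main result concerns the number of approximate coincidences,
$$E_K(X)=\#\{1\leq n\leq X:\ \operatorname{dist}(\lambda_n,\sigma(\wt H))\leq n^{-K}\}.$$
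The degrees and boundary conditions of $H$ and $\wt H$ may differ, and no relation between the indices of nearby eigenvalues is assumed.

\begin{theorem}\label{thm2}
For all $m,\wt m\geq3$ there are constants $C$ and $K$ such that any two oscillators of these degrees satisfy exactly one of the following.
\begin{itemize}
\item[(i)] $E_K(X)\leq C\log\log X$ for all large $X$.
\item[(ii)] $m=\wt m$ and, after possibly interchanging $H$ and $\wt H$, there are $r\in\{1,2\}$ and $j\in\Z$ with $\lambda_n=\wt\lambda_{rn+j}$ for all large $n$.
\end{itemize}
The order of growth in {\rm(i)} is optimal. For all $m=\wt m$, $\ell=\wt\ell$ and $K'\geq K$, some pair with $\kappa=\wt\kappa=1$ satisfies {\rm(i)} and has $E_{K'}(X)\geq c\log\log X$ for large $X$, with $c>0$.
\end{theorem}

To describe case (ii), we call two oscillators {\it equivalent} if they are connected by a chain of the following operations:
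\begin{itemize}
\item {\it translation}, $V(z)\mapsto V(z-z_0)$ with $z_0\in\C$;
\item {\it reflection}, $H(m,\ell,V(z))\mapsto H(m,m-\ell,V(-z))$;
\item the {\it Darboux step} $W^2+kW'+c\mapsto W^2-kW'+c$, where $W$ is a polynomial, $c\in\C$, and either $k=1$, or $m=4$ and $k$ is a positive integer.
\end{itemize}
Since $\pm W$ is the polynomial part of $\sqrt V$, a potential has at most one Darboux partner. Hence an equivalence class has at most four members up to translation.

\begin{theorem}\label{thm3}
Exclude the pairs for which $m=\wt m=4$, $\ell-\wt\ell$ is odd and $\kappa/\wt\kappa=4^{\pm1}$. Then {\rm(ii)} holds with $r=1$ if and only if $H$ and $\wt H$ are equivalent. It holds with $r=2$ if and only if they are equivalent to $H(6,1,V_0)$ and $H(6,3,V_0)$, respectively, where
\begin{equation}\label{sextic}
V_0(z)=(\alpha z^3+\beta z)^2+e\alpha z^2+c,\qquad\alpha>0,\quad\beta,c\in\C,
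\end{equation}
and $e$ is an odd integer.
\end{theorem}

No pair in Shin's family is excluded, and neither is any pair of operators on the real line. Some exclusion is needed, because $H(4,1,-z^4)$ and $H(4,2,4z^4-2z)$ are isospectral \cite{BG}.

\begin{theorem}\label{thm4}
For each $m\geq3$ there is an integer $M=M(m)$ with the following property. For each $\ell$ and each compact set $\mathcal K$ of parameters $(\kappa,a)$, there is $n_0$ such that if $V,\wt V\in\mathcal K$ and $\lambda_n=\wt\lambda_n$ for $M$ indices $n\geq n_0$, then $\lambda_n=\wt\lambda_n$ for all large $n$. In particular, $H(m,\ell,V)$ and $H(m,\ell,\wt V)$ are equivalent.
\end{theorem}

One would like to know that in case (i) only finitely many eigenvalues coincide {\it exactly}. We do not prove this for every pair. We prove it, for each $H$, for all but countably many $\wt H$ up to translation (Corollary \ref{cor2}). Our constant $C$ is explicit, but $K$ and $M$ come from Hilbert's basis theorem and are not.

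Expansions to all orders for real potentials on $\R$ are due to Helffer and Robert \cite{HR}. Summed quantization conditions belong to the exact WKB method of Voros \cite{Voros} and Delabaere, Dillinger and Pham \cite{DDP}. Theorem \ref{thm1} is a large-energy statement of that kind. We derive it from the functional relations used by Dorey and Tateo \cite{DT} and, for general polynomials, by Ito, Mari\~no and Shu \cite{IMS}. Recently Ramond \cite{Ramond} counted the eigenvalues of the odd homogeneous oscillators exactly by a cross-ratio, and announced expansions to all orders for them. The Darboux step with $k=1$ is the usual supersymmetric pairing, and the quartic step was used by Eremenko and Gabrielov \cite{EG}. For $\beta=0$, sextic coincidences of the type \eqref{sextic} appear among the spectral equivalences of Dorey, Dunning and Tateo \cite{DDT}.

Uniqueness theorems from part of a spectrum, such as those of Gesztesy and Simon \cite{GS}, treat general potentials and use a positive proportion of the eigenvalues. We instead regard a common eigenvalue as an integer point on the curve $(N(\lambda),\wt N(\lambda))$. We show that this curve is a line or is transcendental, and count its integer points by the determinant method of Bombieri and Pila \cite{BP}. Doubly logarithmic bounds for integer points on curves with convergent expansions at infinity go back to Wilkie \cite{Wilkie}. The proof of Theorem \ref{thm4} uses Bautin's idea \cite{Bautin} of dividing by the ideal of coefficients.

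The plan of the paper is the following. Section \ref{s2} fixes notation, recalls the results that we use, and derives three corollaries. Section \ref{s3} introduces the Wronskians of Sibuya's solutions, and Section \ref{s4} proves Theorem \ref{thm1}. Section \ref{s5} finds the possible algebraic relations between $F$ and $\wt F$. Theorems \ref{thm2}, \ref{thm3} and \ref{thm4} are proved in Sections \ref{s6}, \ref{s7} and \ref{s8}.

\section{Notations and corollaries}\label{s2}
For multisets, $A+B$ denotes the union with multiplicities added, and $A\doteq B$ means equality up to finitely many elements. If $V(z)=\tau^2V_1(\tau z)$ with $\tau=\kappa^{1/(m+2)}$, then $V_1$ has $\kappa=1$, and the eigenvalues for $V$ are $\tau^2$ times those for $V_1$.

For $\kappa=1$, Shin \cite[Theorem 1.1 and \S\S2, 7]{Shin} proved that, locally uniformly in $a$,
\begin{equation}\label{shin}
n+\frac12=\sum_{j=0}^{m+1}c_{\ell,j}(a)\lambda_n^{\rho-\frac jm}+\eta_\ell(a)+O(\lambda_n^{-\rho}),
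\qquad\arg\lambda_n\to0.
\end{equation}
Here $c_{\ell,j}$ is a real polynomial, homogeneous of weight $j$ when $a_i$ has weight $i$. It vanishes for $j=1$ and $j=\frac m2+1$. For the other $j$ in $2\leq j\leq m$, it contains $a_j$ with a nonzero coefficient provided that $m\nmid(j-1)\ell$. If $m$ is even and $\ell$ is odd, then
$$\eta_\ell=(-1)^{\frac{\ell-1}2}\,\frac{2\nu}m,$$
where $\nu$ is the coefficient of $x^{-1}$ in the expansion of $\sqrt{x^m+P(x)}$ at infinity. Otherwise $\eta_\ell=0$. For any $\kappa$, the leading term gives $n\sim\mu_\ell\lambda_n^\rho$, where
$$\mu_\ell=\frac{\kappa^{-1/m}}\pi\,\mathrm B\Big(\frac12,1+\frac1m\Big)\sin\frac{\ell\pi}m .$$
We call $\mu=\mu_\ell$ the {\it density} of $\sigma(H)$.

An expansion in powers of $x\to0$ is called {\it $p$-Gevrey} if the remainder after $J$ terms is at most $C_0^{J+1}\Gamma(1+J/p)|x|^J$ on closed subsectors. We use three standard facts \cite{Balser,MR}, with $p,\wt p\geq1$.
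\begin{itemize}
\item[(G1)] (Watson) In a sector of opening greater than $\pi/p$, a holomorphic function is determined by its $p$-Gevrey expansion. It is called the $p$-sum of the series in the bisecting direction.
\item[(G2)] (Ramis--Sibuya) Let bounded holomorphic functions be given on finitely many sectors covering a punctured disc. If their differences are $O(e^{-c|x|^{-p}})$, then they have a common $p$-Gevrey expansion. The proof, by Cauchy--Heine integrals, preserves uniform bounds and holomorphic dependence on parameters.
\item[(G3)] Suppose that one series has a $p$-sum and another has a $\wt p$-sum in the same direction. Then every polynomial relation between the series holds between the sums. Indeed, both sums are multisums, and multisummation is an algebra homomorphism.
\end{itemize}
Facts (G1) and (G3) extend to Laurent series. Since $2\pi>\pi/\rho$, it follows from \eqref{gevrey} that $F$ determines $N$, and hence $Y$.

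\subsection{Further inverse spectral results}
The following corollaries are not used in the proofs of the theorems.

\begin{corollary}\label{cor1}
Let $V,\wt V$ be polynomials of even degrees at least $4$ with positive leading coefficients, and consider the operators in $L^2(\R)$. Suppose that $\lambda_n\in\sigma(\wt H)$ for all $n$ in a set $S$ with
$$\limsup_{X\to\infty}\frac{\#(S\cap[1,X])}{\log\log X}=\infty,$$
for example $S=\{k!:k\geq1\}$. Then for some sign and some $z_0$, either $\wt V(\pm z+z_0)=V(z)$, or $V=W^2+W'+c$ and $\wt V(\pm z+z_0)=W^2-W'+c$ with a polynomial $W$.
\end{corollary}
\begin{proof}
Apply Theorems \ref{thm2} and \ref{thm3} with $\ell=\frac m2$ and $\wt\ell=\frac{\wt m}2$. The sextic case cannot occur, and for $m=4$ a Darboux step reflects $V$ about the zero of $W'$.
\end{proof}

\begin{corollary}\label{cor2}
Fix $H$. Up to translation, only countably many oscillators have infinitely many eigenvalues in common with $H$.
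\end{corollary}
\begin{proof}
Fix $\wt m$, $\wt\ell$ and a compact set $\mathcal K$. Such an oscillator in $\mathcal K$ satisfies $M$ equations $\wt\lambda_{k_i}=\lambda_{n_i}$ with distinct $k_i\geq n_0$. There are countably many such systems. By Theorem \ref{thm4}, the solutions in $\mathcal K$ of each system lie in one equivalence class.
\end{proof}

\begin{corollary}\label{cor3}
For each compact set $\mathcal K$ there is $n_0$ with the following property. If $V\in\mathcal K$ and $M(m)$ of the eigenvalues $\lambda_n$, $n\geq n_0$, are real, then all large eigenvalues are real, and $H$ is equivalent to $H(m,\ell,\overline{V(-\bar z)})$. If also $\gcd(m,\ell)=1$, then a translate of $V$ is $\PT$-symmetric.
\end{corollary}
\begin{proof}
The potential $\overline{V(-\bar z)}$ has the eigenvalues $\bar\lambda_n$. Apply Theorem \ref{thm4}, and then \cite[Theorem 1.3]{Shin}.
\end{proof}

\section{Properties of the solutions}\label{s3}
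For each integer $b\equiv\ell+1\pmod2$, let $f_b(z,\lambda)$ be Sibuya's solution of the differential equation in \eqref{ode} that decays along $\arg z=-\frac\pi2+\frac{b\theta}2$; see \cite{Sibuya} or \cite[\S3]{Shin}. It is entire in $(z,\lambda,a)$ and of order at most $\rho$ in $\lambda$. As $z\to\infty$ in any closed sector of half-opening less than $\frac{3\theta}2$ about this ray, it is asymptotic, locally uniformly in $\lambda$, to an explicit function that does not depend on $\lambda$.

Write $[f,g]=fg'-f'g$. The Wronskians $[f_b,f_{b+2}]$ are nonzero and independent of $\lambda$. We rescale the $f_b$ so that they all equal $1$. Also, $f_{b+2(m+2)}$ is a multiple of $f_b$ by a factor independent of $\lambda$. Define
$$T_{k,s}(\lambda)=[f_{-s-k-1},f_{-s+k+1}],\qquad-1\leq k\leq m+1,\quad k+s\equiv\ell\pmod 2.$$
Then $T_{-1,s}=T_{m+1,s}=0$, $T_{0,s}=1$, and $T_{m,s}$ is a nonzero constant. For $1\leq k\leq m-1$, a rotation of $z$ shows that the zeros of $T_{k,s}$ form the multiset $\omega^s\sigma(H_{k,s})$, where
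\begin{equation}\label{rot}
H_{k,s}=H(m,k,V^{[s]}),\qquad V^{[s]}(z)=\omega^{-s}V(\omega^{-s/2}z).
\end{equation}
In particular $H_{\ell,0}=H$.

For $0\leq k\leq m$ and $k+s\not\equiv\ell\pmod2$, put $Y_{k,s}=T_{k-1,s}T_{k+1,s}$, so that $Y_{0,s}=Y_{m,s}=0$. The Pl\"ucker identity for four solutions reads
\begin{equation}\label{T}
T_{k,s-1}T_{k,s+1}=1+Y_{k,s}.
\end{equation}
Hence, for $1\leq k\leq m-1$ and $k+s\equiv\ell\pmod2$,
\begin{equation}\label{Y}
Y_{k,s-1}Y_{k,s+1}=(1+Y_{k-1,s})(1+Y_{k+1,s}).
\end{equation}
The function in Theorem \ref{thm1} will be $Y=Y_{\ell,-1}$. Its zeros form the multiset
\begin{equation}\label{zeros}
\omega^{-1}(A_-+A_+),\qquad A_\pm=\sigma(H_{\ell\pm1,-1}),
\end{equation}
where $A_\pm$ is empty if $\ell\pm1\in\{0,m\}$. Since $m\geq3$, there are infinitely many zeros.

Each $Y_{k,s}$ is a cross-ratio of four solutions, and so depends only on the lines that they span. Consequently $Y_{k,s+2(m+2)}=Y_{k,s}$, and the function $Y$ of the oscillator $H_{k,s}$ is $Y_{k,s-1}(\omega^s\lambda)$.

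\begin{lemma}\label{wkb}
Let $\kappa=1$ and $1\leq k\leq m-1$. On the ray $\arg\lambda=s\theta+\pi$, the function $\log T_{k,s}$ has a complete asymptotic expansion in $\log\lambda$ and the powers $\lambda^{\rho-\frac j{2m}}$, $j\geq0$. The coefficients of the nonconstant terms are polynomials in $a$.
\end{lemma}
\begin{proof}
Let $Q(x)=x^m+P(x)$, and let $f$ be Sibuya's solution of $f''=(Q+\lambda)f$ that decays as $x\to+\infty$. Let $\lambda\to\infty$ on a ray with $|\arg\lambda|<\pi$. Define
$$w_0=\sqrt{Q+\lambda},\qquad 2w_0w_j=w_{j-1}'-\sum_{0<i<j}w_iw_{j-i}.$$
For $x\geq0$ put $\xi=x+|\lambda|^{1/m}$. Then $\Re w_0\geq c\xi^{m/2}$ and $w_j=O(\xi^{m/2-j(m/2+1)})$. The function $g=\exp(-\int\sum_{j<J}w_j)$ has decreasing modulus and solves $g''=(Q+\lambda+\epsilon)g$, where $\epsilon=O(\xi^{m-J(m/2+1)})$. Thus $f$ is a multiple of $gh$, where
$$h'(x)=\int_x^\infty\frac{g(t)^2}{g(x)^2}\,\epsilon(t)h(t)\,dt,\qquad h(\infty)=1.$$
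By iteration, $h(0)-1$ and $h'(0)$ are $O(\int_0^\infty(1+t)|\epsilon|\,dt)$. For $J$ large, this is smaller than any given power of $|\lambda|$. With Sibuya's normalization we obtain
$$\log f(0)\sim L-\tfrac14\log(a_m+\lambda)+\sum_{j\geq2}\int_0^\infty w_j\,dx,\qquad
-\frac{f'(0)}{f(0)}\sim\sum_{j\geq0}w_j(0).$$
Here $L$ is the regularized integral of $w_0$, which has an expansion of the required form by \cite[Lemma 3.3]{Shin}. The substitution $x=|\lambda|^{1/m}t$ shows that each term of the two sums is an integer power of $\lambda^{1/(2m)}$ times a convergent power series in the $a_i\lambda^{-i/m}$.

By \eqref{rot} we may take $s=0$, so that $\lambda<0$. The two solutions in $T_{k,0}$ are multiples of rotations of $f$. Their coefficient vectors are linear in $a$, and their spectral parameters are $|\lambda|e^{\mp i(\pi-(k+1)\theta)}$. Their logarithmic derivatives at $z=0$ are asymptotic to $\mp|\lambda|^{1/2}$. So the leading terms in the Wronskian do not cancel, and the lemma follows.
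\end{proof}

\section{Asymptotics of $Y_{k,s}$ and proof of Theorem \ref{thm1}}\label{s4}
We may assume that $\kappa=1$. Indeed, the general case follows from the scaling formula $N_V(\lambda)=N_{V_1}(\tau^{-2}\lambda)$, which also extends $N$ to complex $\kappa$ near the positive axis. We work on the Riemann surface of $\log\lambda$. All estimates hold for large $\lambda$ in closed subsectors, locally uniformly in $a$. Put
$$\Sigma_s=\{s\theta<\arg\lambda<s\theta+2\pi\},\qquad t_s=\big(e^{-i(\pi+s\theta)}\lambda\big)^\rho.$$
Since $\rho(\pi-\theta)=\frac\pi2$, the sector $\Pi_s=\Sigma_{s-1}\cap\Sigma_{s+1}$ is exactly $\{|\arg t_s|<\frac\pi2\}$.

\begin{lemma}\label{lead}
For $1\leq k\leq m-1$, any branch $y_{k,s}$ of $\log Y_{k,s}$ in $\Sigma_s$ satisfies $y_{k,s}=(2\pi\mu_k+o(1))t_s$.
\end{lemma}
\begin{proof}
By \eqref{shin}, the zeros of $T_{k,s}$ are $\zeta_n=\omega^s(n/\mu_k)^{1/\rho}(1+o(1))$. Hadamard's theorem gives $\lambda T_{k,s}'/T_{k,s}=\sum\lambda/(\lambda-\zeta_n)$. Comparing this sum with an integral, and then integrating in $\lambda$, we find
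$$\log T_{k,s}=\Big(\frac{\pi\mu_k}{\sin\pi\rho}+o(1)\Big)t_s\quad\text{in }\Sigma_s.$$
This also holds for $k=0,m$, with $\mu_0=\mu_m=0$. Now use $\sin\pi\rho=\cos\frac\pi m$ and $\mu_{k-1}+\mu_{k+1}=2\mu_k\cos\frac\pi m$.
\end{proof}

\begin{lemma}\label{gev}
For some $\beta=\beta(a)$, the function $\lambda^{-\rho}(y_{\ell,-1}-\beta\log\lambda)$ has an $(m+2)$-Gevrey expansion in $x=\lambda^{-1/(2m)}$ on $\Sigma_{-1}$.
\end{lemma}
\begin{proof}
Set $y_{0,s}=y_{m,s}=0$. By Lemma \ref{lead}, the nonzero $Y_{k,s}$ are exponentially large in $\Pi_s$. Fix the branches in the rows $s=-1,0$. By \eqref{Y}, the other branches can be chosen recursively so that
\begin{equation}\label{wave}
y_{k,s+1}+y_{k,s-1}=y_{k-1,s}+y_{k+1,s}+O(e^{-c|\lambda|^\rho})\quad\text{in }\Pi_s.
\end{equation}
Consider, on the same index set, the linear equation
$$v_{k,s+1}+v_{k,s-1}=v_{k-1,s}+v_{k+1,s},\qquad v_{0,s}=v_{m,s}=0.$$
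A solution is determined by two consecutive rows, which may be prescribed freely. If we define $g$ by $g(s+1)-g(s-1)=v_{1,s}$, then $v_{k,s}=g(s+k)-g(s-k)$ by induction on $k$. The condition at $k=m$ therefore makes every solution $2m$-periodic in $s$.

For $\lambda\in\Sigma_s\cap\Sigma_{s+1}$, take the solution whose rows $s$ and $s+1$ are those of $y(\lambda)$, and let $u_s(\lambda)$ be its value at $(\ell,-1)$. Thus $u_s$ is a fixed linear combination of the $y_{k,s}$ and $y_{k,s+1}$. It is holomorphic and $O(|\lambda|^\rho)$, and \eqref{wave} gives
\begin{equation}\label{jump}
u_s-u_{s-1}=O(e^{-c|\lambda|^\rho})\quad\text{in }\Pi_s.
\end{equation}
The common domain of $u_s$ and $u_{s'}$ lies in every $\Pi_j$ with $s<j\leq s'$, so the same bound holds for $u_s-u_{s'}$.

Let $S=2m(m+2)$. It is a period both of the linear solutions and of $Y_{k,s}$, and $S\theta=4\pi m$. Hence $u_{s+S}(e^{4\pi im}\lambda)-u_s(\lambda)$ is a constant. By \eqref{jump} it does not depend on $s$, and we call it $4\pi im\beta$. The functions $\lambda^{-\rho}(u_s-\beta\log\lambda)$ now define finitely many bounded functions on sectors that cover a punctured disc in the $x$-plane. So (G2) applies with $p=m+2$. Finally, $u_{-2}$ and $u_{-1}$ both equal $y_{\ell,-1}$, and their domains cover $\Sigma_{-1}$.
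\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $N=-(y_{\ell,-1}+\pi i)/(2\pi i)$. Since $t_{-1}=-i\lambda^\rho$, we have $N\sim\mu\lambda^\rho$. By Cauchy's estimates, the derivative of $N$ with respect to $t=\lambda^\rho$ tends to $\mu$. So $N$ is injective on a convex set $\{|\arg t|\leq\delta,\ \Re t\geq R_0\}$. By Rouch\'e's theorem, its image contains all large points of a smaller sector. From \eqref{T},
$$1-e^{-2\pi iN}=T_{\ell,0}\,T_{\ell,-2},$$
and $T_{\ell,-2}$ has no large zeros near the positive axis. Thus the large eigenvalues are simple, and they are exactly the points of this set at which $N$ is a large integer. Consecutive ones differ by $\mu^{-1}+o(1)$ in $t$, so their moduli increase strictly. After adding an integer to $N$, we have $N(\lambda_n)=n$.

Comparison with \eqref{shin} shows that $\beta=0$ and that the constant term of $N$ is $\eta_\ell-\frac12$. In particular, the added integer is locally constant in $a$. Lemma \ref{gev} now gives \eqref{gevrey}. Lemma \ref{wkb}, applied to the two factors of $Y$, shows that the remaining coefficients are polynomials in $a$.
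\end{proof}

\section{Relations between the series $F$ and $\wt F$}\label{s5}
Put $q=2m\wt m$. Both $F$ and $\wt F$ are formal Laurent series in $\lambda^{-1/q}$.

\begin{proposition}\label{line}
Suppose that $F$ and $\wt F$ are algebraically dependent over $\C$. Then $m=\wt m$ and $\wt N=rN+\mathrm{const}$, where $r=\wt\mu/\mu\in\{\frac12,1,2\}$. If $r=2$, then
\begin{equation}\label{double}
\wt A_-\doteq\wt A_+\doteq A_-+A_+\quad\text{and}\quad\wt\ell=\frac m2 .
\end{equation}
\end{proposition}
\begin{proof}
Let $\Psi(F,\wt F)=0$ with $\Psi$ irreducible. We have $\pi/\rho=2\pi-2\theta$. So by \eqref{gevrey}, $N$ is the $q\rho$-sum of $F$ in every direction with $\pi-2\theta<\arg\lambda<\pi$. The corresponding statement holds for $\wt N$. Applying (G3) in a direction slightly below $\pi$, we get $\Psi(N,\wt N)=0$.

This identity continues analytically along every path that avoids the zeros of $Y\wt Y$. Take such a zero, and let $e,\wt e\geq0$ be the orders of $Y$ and $\wt Y$ there. Going around it $j$ times gives
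$$\Psi(N-je,\wt N-j\wt e)=0\quad\text{for all }j\in\Z.$$
Hence the curve $\Psi=0$ contains a line of direction $(e,\wt e)$. Being irreducible, it equals this line. Neither $N$ nor $\wt N$ is constant, so $e\wt e\neq0$ and $\wt N=rN+\mathrm{const}$, where $r=\wt e/e$ at every zero. Comparing growth gives $m=\wt m$ and $r=\wt\mu/\mu$.

Large eigenvalues are simple, so by \eqref{zeros} we have $e,\wt e\in\{1,2\}$ at large zeros. Thus $r\in\{\frac12,1,2\}$. If $r=2$, then $e=1$ and $\wt e=2$ at all large zeros, which is the first part of \eqref{double}. Equality of the densities of $\wt A_-$ and $\wt A_+$ then gives $\cos(\wt\ell\pi/m)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s6}

\begin{lemma}\label{det}
Let $g_1,\dots,g_R$ be holomorphic for large $x$ in a sector about the positive axis, with $g_i(x)=x^{\varepsilon_i}(1+o(1))$ for distinct real $\varepsilon_i$. Then $\det(x_j^{\varepsilon_i})$ is nonzero and of constant sign for $0<x_1<\dots<x_R$, and
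$$\det(g_i(x_j))=(1+o(1))\det(x_j^{\varepsilon_i})$$
as $x_1\to\infty$, uniformly in $x_2,\dots,x_R$.
\end{lemma}
\begin{proof}
We use induction on $R$, the case $R=1$ being trivial. Dividing column $j$ by $g_1(x_j)$ and subtracting consecutive columns gives
$$\det(g_i(x_j))=\prod_jg_1(x_j)\int_{x_1}^{x_2}\!\!\cdots\!\int_{x_{R-1}}^{x_R}
\det\big((g_i/g_1)'(t_j)\big)_{i\geq2,\,j<R}\;dt_{R-1}\cdots dt_1.$$
By Cauchy's estimates, $(g_i/g_1)'=(\varepsilon_i-\varepsilon_1)x^{\varepsilon_i-\varepsilon_1-1}(1+o(1))$ in a smaller sector. By induction, the integrand is $1+o(1)$ times the integrand for the pure powers, and the latter has constant sign.
\end{proof}

\subsection{When $F$ and $\wt F$ are algebraically independent}
We prove (i). Put
$$p=q\rho\in\Z,\qquad D=6q,\qquad B=qD,\qquad R=\tfrac12(D+1)(D+2)\geq3B+1.$$
The map $\Psi\mapsto\Psi(F,\wt F)$ is injective on the $R$-dimensional space of polynomials of degree at most $D$. By elimination, this space has a basis $\Psi_1,\dots,\Psi_R$ such that $\Psi_i(F,\wt F)$ has the leading term $(\mu\lambda^\rho)^{e_i/p}$, with integers $B\geq e_1>\dots>e_R$.

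Moreover, $e_R\geq-B'$ for some $B'>0$ that depends only on $m$ and $\wt m$. Indeed, by Theorem \ref{thm1} the coefficients of $\Psi(F,\wt F)$ are polynomials in finitely many variables: the coefficients of $\Psi$, the vectors $a$ and $\wt a$, and fixed roots of $\kappa^{\pm1}$ and $\wt\kappa^{\pm1}$. By Hilbert's basis theorem, the vanishing of a fixed number of them forces the vanishing of all. There are only finitely many choices of $\ell,\wt\ell$.

Let $\varphi=\wt N\circ N^{-1}$ near the positive axis, and let $g_i(x)=\Psi_i(x,\varphi(x))$. Then $g_i(x)=x^{e_i/p}(1+o(1))$ and $\varphi(x)=O(x^2)$. Set
$$K=4DR+2RB'+R^2+1.$$
Suppose that $X$ is large and that $[X,X^2]$ contains indices $n_1<\dots<n_R$ counted by $E_K$. Let $\wt n_j$ be the index of an eigenvalue of $\wt H$ within $n_j^{-K}$ of $\lambda_{n_j}$. Since $\wt N'\to0$, we have $|\varphi(n_j)-\wt n_j|\leq X^{-K}$. Consider
$$\Delta=\det\big(\Psi_i(n_j,\wt n_j)\big),\qquad\Delta_0=\det\big(g_i(n_j)\big).$$
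All coordinates are $O(X^4)$, so
\begin{equation}\label{pert}
\Delta-\Delta_0=O(X^{4DR-K})=O(X^{-2RB'-R^2-1}).
\end{equation}
Since $e_i\leq B-i+1$,
$$\sum_i\max(e_i,2e_i)\leq B(B+1)-B(2B+1)=-B^2.$$
Therefore $\Delta_0=O(X^{-B^2/p})$, and $\Delta\to0$. Passing to the basis of monomials shows that $\Delta$ is a fixed nonzero constant times an integer. Hence $\Delta=0$ for large $X$.

On the other hand, put $\xi_j=n_j^{1/p}\in[1,X^2]$. Up to sign, $\det(\xi_j^{e_i})$ is the product of $\prod\xi_j^{e_R}$, the Vandermonde determinant of the $\xi_j$, and a Schur polynomial. The Schur polynomial has nonnegative integer coefficients, so its value is at least $1$. Also $\xi_{j+1}-\xi_j\geq p^{-1}X^{-2}$. Lemma \ref{det} then gives $|\Delta_0|\geq cX^{-2RB'-R^2}$. With $\Delta=0$, this contradicts \eqref{pert}.

Thus every interval $[X,X^2]$ with $X$ large contains fewer than $R$ of the counted indices. It follows that $E_K(X)\leq R\log_2\log X+O(1)$, and (i) holds with $C=2R$.

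\subsection{When $F$ and $\wt F$ are algebraically dependent}
If $E_K$ is bounded, then (i) holds. Otherwise $\lambda_n-\wt\lambda_{\wt n}\to0$ along a sequence of pairs $(n,\wt n)$ tending to infinity. By Proposition \ref{line}, after an interchange if necessary, $\wt N=rN+j$ with $r\in\{1,2\}$ and $j\in\C$. Then $\wt n-rn\to j$, so $j\in\Z$. Hence $\wt N(\lambda_n)=rn+j$ is an integer, and $\lambda_n=\wt\lambda_{rn+j}$ for all large $n$. This is (ii), which clearly excludes (i).

\subsection{Optimality}
Take $\kappa=\wt\kappa=1$, $P=0$ and $\wt P(z)=\alpha z^{m-2}$ with $\alpha\in[1,2]$. For large $k$, the eigenvalue $\wt\lambda_k(\alpha)$ is holomorphic and $O(k^2)$ for $|\alpha|<3$. So its derivative on $[1,2]$ is $O(k^2)$. It is real there, because its conjugate is an eigenvalue of the same modulus. Likewise $\lambda_n$ is real for large $n$. By \eqref{shin},
$$\mu\lambda_n^\rho=n+O(1),\qquad
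\mu\wt\lambda_k(\alpha)^\rho=k+c_1\alpha k^\varepsilon+O(k^{\varepsilon'}),$$
uniformly in $\alpha$, where $c_1\neq0$, $\varepsilon=\frac{m-2}{m+2}$ and $0\leq\varepsilon'<\varepsilon$. In particular (ii) fails for every $\alpha\in[1,2]$.

Let $I\subset[1,2]$ be a closed interval of small length $\delta$. Take $k=\lceil\delta^{-A}\rceil$ with $A=2/(\varepsilon-\varepsilon')$. As $\alpha$ crosses the middle third of $I$, the quantity $\mu\wt\lambda_k(\alpha)^\rho$ sweeps an interval whose length tends to infinity as $\delta\to0$. So $\wt\lambda_k(\alpha_0)=\lambda_n$ for some $\alpha_0$ in the middle third and some $n\sim k$. On the closed interval $I'\subset I$ of length $k^{-K'-3}$ centered at $\alpha_0$, we have $|\wt\lambda_k(\alpha)-\lambda_n|\leq n^{-K'}$.

Repeat the construction with $I'$, and let $\alpha$ be the common point of the nested intervals. Then $E_{K'}$ counts indices $n_i\sim k_i$, where $k_{i+1}=\lceil k_i^{A(K'+3)}\rceil$. Hence $E_{K'}(X)\geq c\log\log X$, and Theorem \ref{thm2} is proved. \qed

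\section{Proof of Theorem \ref{thm3}}\label{s7}
In case (ii) we have $\wt F=rF+j$. So Theorem \ref{thm2}, Proposition \ref{line} and (G1) give two facts, valid for all oscillators of degree $m$.
\begin{itemize}
\item[(A)] If $\sigma(H)\doteq\sigma(\wt H)$, then $Y=\wt Y$. In particular, $A_-+A_+=\wt A_-+\wt A_+$.
\item[(B)] Suppose that $H$ and $\wt H$ share a positive proportion of their eigenvalues, in the sense of upper density, and that $\mu\leq\wt\mu$. Then either $\wt\mu=\mu$ and $\sigma(H)\doteq\sigma(\wt H)$, or $\wt\mu=2\mu$ and $\wt\ell=\frac m2$.
\end{itemize}
Write $V\approx\wt V$ if the potentials differ by a translation and at most one Darboux step. This relation is preserved by the rotations \eqref{rot} and their inverses.

\subsection{When $r=1$ and $\ell=\wt\ell=1$}
\begin{lemma}\label{one}
If $\sigma(H(m,1,V))\doteq\sigma(H(m,1,\wt V))$, then $V\approx\wt V$.
\end{lemma}
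\begin{proof}
The densities agree, so $\kappa=\wt\kappa$. After scaling, translating and interchanging, we may assume that $\kappa=1$, $a_1=\wt a_1=0$, and $\lambda_{n+J}=\wt\lambda_n$ for large $n$, with $J\geq0$. By \eqref{shin}, $c_{1,j}(a)=c_{1,j}(\wt a)$ for $j\leq m$, and $\eta_1(a)-\eta_1(\wt a)=J$. If $J=0$, these equations give $a_j=\wt a_j$ successively, as in \cite{Shin}. So let $J\geq1$. Then $m=2g$ is even, $a_j=\wt a_j$ for $j\leq g$, and $\nu-\wt\nu=gJ$.

By (A) and \eqref{T}, $T_{1,0}T_{1,-2}=\wt T_{1,0}\wt T_{1,-2}$. Thus $\sigma(H_{1,-2})\doteq\sigma(\wt H_{1,-2})$. Repeating the argument gives
$$T_{1,s}T_{1,s-2}=\wt T_{1,s}\wt T_{1,s-2}\quad\text{for all even }s\leq0.$$
By Hadamard's theorem, $T_{1,0}/\wt T_{1,0}$ is a rational function with $J$ more zeros than poles in $\C$. Let $h$ be a polynomial of degree $J$ that divides its reduced numerator. Then $h$ divides $T_{1,s}$ for $s=0,-4,\dots$, and it divides $\wt T_{1,s}$ for $s=-2,-6,\dots$.

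In the variable $x=iz$, the equation is $v''-Qv=\lambda v$ with $Q=x^m+P(x)$. The square roots of $Q$ and $\wt Q$ have the same polynomial part $U=x^g+\cdots$. Put $d=\nu-\frac g2$ and $\wt d=-\wt\nu-\frac g2$. Sibuya's asymptotic formulas are
\begin{align*}
f_b&\sim\mathrm{const}\cdot x^{d}e^{\int U}&&\text{for }b\equiv2\pmod4,\\
\wt f_b&\sim\mathrm{const}\cdot x^{\wt d}e^{-\int U}&&\text{for }b\equiv0\pmod4.
\end{align*}
In each line, the sectors of validity cover all directions.

Let $c$ be a root of $h$ of multiplicity $e$, and let $0\leq j<e$. The relation $f_{b-2}+f_{b+2}=T_{1,-b}f_b$ shows that $\partial_\lambda^jf_b|_{\lambda=c}$ is the same function, up to sign, for $b=-2,2,6,\dots$. By Cauchy's estimates in $\lambda$ and Liouville's theorem, it is a polynomial times $e^{\int U}$. These $J$ functions form Jordan chains of $\partial_x^2-Q$. So the polynomials span a $J$-dimensional space that is invariant under
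$$p\mapsto p''+2Up'+(U'+U^2-Q)p.$$
This operator sends $x^j$ to $2(j-d)x^{j+g-1}$ plus lower terms. Exactly $J$ different degrees occur in the space, and if $j\neq d$ occurs, then so does $j+g-1$. Hence all the degrees lie in $\{d,d-(g-1),d-2(g-1),\dots\}$, and $d\geq(J-1)(g-1)$. The same argument gives $\wt d\geq(J-1)(g-1)$.

However, $d+\wt d=g(J-1)$. It follows that $J=1$ or $g=2$, and that $d=\wt d=(J-1)(g-1)$ in both cases. If $J=1$, the polynomials are constant, so $Q+c=U^2+U'$ and $\wt Q+c=U^2-U'$. If $g=2$, then $\nu=J=-\wt\nu$, so $Q-U^2-JU'$ and $\wt Q-U^2+JU'$ are constants. These constants are equal: when $a_1=0$, the coefficient $c_{1,4}$ involves only $a_2$ and $a_4$, so $a_4=\wt a_4$. In both cases we have a Darboux step with $W(z)=iU(iz)$.
\end{proof}

\subsection{When $r=1$ and $\ell=\wt\ell$}
\begin{lemma}\label{same}
Let $\ell\leq\frac m2$ and $\sigma(H(m,\ell,V))\doteq\sigma(H(m,\ell,\wt V))$. Then $V\approx\wt V$, or else $\ell=\frac m2$ and $V(z)\approx\wt V(-z)$.
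\end{lemma}
\begin{proof}
We use induction on $\ell$, starting from Lemma \ref{one}. Let $\ell\geq2$. Again $\kappa=\wt\kappa$, and (A) applies. If $\ell<\frac m2$, then $A_+$ is denser than $\wt A_-$, so a positive proportion of $A_+$ lies in $\wt A_+$. If $\ell=\frac m2$, we can arrange the same by reflecting $\wt H$ if necessary, since reflection interchanges $\wt A_-$ and $\wt A_+$. The densities of $A_+$ and $\wt A_+$ are equal, so (B) gives $A_+\doteq\wt A_+$. Hence $A_-\doteq\wt A_-$. Now apply the induction hypothesis to $H_{\ell-1,-1}$ and $\wt H_{\ell-1,-1}$.
\end{proof}

\subsection{The remaining cases}
Assume (ii). By reflection we may take $\ell,\wt\ell\leq\frac m2$.

First let $r=1$ and $\ell<\wt\ell$. The proportion of $A_-+A_+$ that is formed by $A_+$ is
$$\chi(\ell)=\frac12\Big(1+\tan\frac\pi m\cot\frac{\ell\pi}m\Big).$$
It decreases strictly from $\chi(1)=1$ to $\chi(\frac m2)=\frac12$. Since $\chi(\ell)+\chi(\wt\ell)>1$, fact (A) shows that $A_+$ and $\wt A_+$ share a positive proportion. By (B), $\chi(\ell)=2\chi(\wt\ell)$ and $\ell+1=\frac m2$. Thus $\ell=1$, $m=4$ and $\wt\ell=2$. Now $\mu=\wt\mu$ gives $\wt\kappa=4\kappa$, an excluded pair. So for $r=1$ we have $\ell=\wt\ell$, and the oscillators are equivalent by Lemma \ref{same}.

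Next let $r=2$, so that \eqref{double} holds. If $\ell\geq2$, then $A_+$ lies, up to finitely many points, in the strictly denser spectrum $\wt A_-$. Then (B) gives $\wt\ell-1=\frac m2$, which is false. So $\ell=1$, and
$$\sigma(H_{2,-1})\doteq\sigma(\wt H_{\frac m2-1,-1})\doteq\sigma(\wt H_{\frac m2+1,-1}).$$
If $m=4$, then $\wt\mu=2\mu$ gives $\kappa=4\wt\kappa$, an excluded pair. Otherwise the case $r=1$ gives $\frac m2-1=2$, so $m=6$. Lemma \ref{same} then gives $V\approx\wt V$ and $\wt V(z)\approx\wt V(-z)$.

Translate $\wt V$ so that it has no $z^5$ term. A Darboux step does not change this term, so $\wt V(z)-\wt V(-z)$ is either $0$ or $2W'$. It is odd, whereas $W'$ has degree $2$. Thus $\wt V$ is even, and has the form \eqref{sextic} with some $e\in\C$.

It remains to decide which $e$ occur. We may scale $V_0$ so that $\alpha=1$, and then $\nu=e/2$. Let $Y_{(\ell)}$ and $N_{(\ell)}$ belong to $H(6,\ell,V_0)$. Since $V_0$ is even, reflection gives $\sigma(H_{2,-1})=\sigma(H_{4,-1})$. By \eqref{zeros} and Hadamard's theorem, $Y_{(3)}$ is a constant times $Y_{(1)}^2$. The constant terms of $N_{(1)}$ and $N_{(3)}$ are $\frac\nu3-\frac12$ and $-\frac\nu3-\frac12$. Hence
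$$N_{(3)}=2N_{(1)}+\frac{1-e}2,$$
and (ii) holds for this pair exactly when $e$ is an odd integer.

Finally, we check that equivalent oscillators have $\sigma(H)\doteq\sigma(\wt H)$. This is clear for translation and reflection. For a Darboux step, put $L_\pm=-\partial^2+W^2\pm kW'+c$. Conjugation by $e^{\int W}$ turns $\partial-W$ into $\partial$, and $L_\pm$ into $-\partial^2-2W\partial+(\pm k-1)W'+c$. When $k=1$ or $\deg W=2$, Leibniz's rule therefore gives
$$(\partial-W)^kL_+=L_-(\partial-W)^k.$$
The operator $(\partial-W)^k$ preserves the decay of solutions, and its kernel has dimension $k$. So all but finitely many eigenvalues of $L_+$ are eigenvalues of $L_-$. Replacing $W$ by $-W$ gives the reverse inclusion. This proves Theorem \ref{thm3}. \qed

\section{Proof of Theorem \ref{thm4}}\label{s8}
Put $x=\lambda^{-1/(2m)}$ and $v=(\kappa,a,\wt\kappa,\wt a)$. By Theorem \ref{thm1},
$$G(x,v):=\lambda^{-\rho}(N-\wt N)\sim\sum_{j\geq0}g_j(v)x^j,\qquad g_j=\gamma_j-\wt\gamma_j.$$
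By Hilbert's basis theorem there is $M=M(m)$ such that, for every $\ell$, the polynomials $g_0,\dots,g_{M-1}$ generate the ideal of all the $g_j$. Put $\|g(v)\|=\max_{j<M}|g_j(v)|$. By compactness, it is enough to work near one point $v_0$. Let $\mathcal O$ be the ring of holomorphic germs at $v_0$, let $\mathfrak m$ be its maximal ideal, and let $\mathcal I=(g_0,\dots,g_{M-1})\subset\mathcal O$.

We claim that $G(x,\cdot)\in\mathcal I$ for each small $x$. For each $k$, the image of $G(x,\cdot)$ in the finite-dimensional space $\mathcal O/(\mathcal I+\mathfrak m^k)$ is holomorphic in $x$. By \eqref{gevrey} and Cauchy's estimates in $v$, it has the $(m+2)$-Gevrey expansion $0$ in a sector of opening greater than $\frac\pi{m+2}$. So it vanishes by (G1). Krull's intersection theorem now proves the claim.

The functions $x^{-M}\big(G(x,\cdot)-\sum_{j<M}g_jx^j\big)$ are thus uniformly bounded on a fixed neighborhood of $v_0$, and their germs lie in $\mathcal I$. By Cartan's theorem on division with bounds \cite[Ch.~II, \S D]{GR}, each of them equals $\sum_{j<M}h_jg_j$ on a fixed smaller neighborhood, with uniformly bounded holomorphic $h_j$. Therefore
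$$G(x,v)=\sum_{j<M}g_j(v)x^j+\mathcal E(x,v),\qquad|\mathcal E(x,v)|\leq C_1|x|^M\|g(v)\|.$$
In a narrow convex sector $\{|\arg x|\leq\delta,\ 0<|x|\leq\varepsilon\}$, Cauchy's estimates give $\partial_x^j\mathcal E=O(\varepsilon^{M-j}\|g(v)\|)$ for $j<M$.

Suppose that $\lambda_n=\wt\lambda_n$ for $M$ indices $n\geq n_0$. If $n_0$ is large, then $G(\cdot,v)$ has $M$ distinct zeros in this sector. So $\sum_{j<M}g_j(v)x^j$ is the interpolation polynomial of $-\mathcal E$ at these points. By the Hermite--Genocchi formula, the divided differences of $\mathcal E$ of order $j<M$ are $O(\varepsilon^{M-j}\|g(v)\|)$. Newton's interpolation formula then gives $\|g(v)\|\leq C_2\varepsilon\|g(v)\|$, with $C_2$ independent of $v$ and $\varepsilon$.

Choose $\varepsilon<1/C_2$, and then $n_0$ accordingly. We obtain $\|g(v)\|=0$, so $F=\wt F$. Hence $N=\wt N$, and $\lambda_n=\wt\lambda_n$ for all large $n$. The oscillators are equivalent by Theorem \ref{thm3}. \qed

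\begin{thebibliography}{99}
\bibitem{Balser} W. Balser, {\it Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations}, Springer, New York, 2000.
\bibitem{Bautin} N. N. Bautin, On the number of limit cycles which appear with the variation of coefficients from an equilibrium position of focus or center type, {\it Mat. Sb.} 30 (1952), 181--196.
\bibitem{BP} E. Bombieri and J. Pila, The number of integral points on arcs and ovals, {\it Duke Math. J.} 59 (1989), 337--357.
\bibitem{BG} V. Buslaev and V. Grecchi, Equivalence of unstable anharmonic oscillators and double wells, {\it J. Phys. A} 26 (1993), 5541--5549.
\bibitem{DDP} E. Delabaere, H. Dillinger and F. Pham, Exact semiclassical expansions for one-dimensional quantum oscillators, {\it J. Math. Phys.} 38 (1997), 6126--6184.
\bibitem{DDT} P. Dorey, C. Dunning and R. Tateo, Spectral equivalences, Bethe ansatz equations, and reality properties in $\PT$-symmetric quantum mechanics, {\it J. Phys. A} 34 (2001), 5679--5704.
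\bibitem{DT} P. Dorey and R. Tateo, On the relation between Stokes multipliers and the $T$-$Q$ systems of conformal field theory, {\it Nuclear Phys. B} 563 (1999), 573--602.
\bibitem{EG} A. Eremenko and A. Gabrielov, Quasi-exactly solvable quartic: elementary integrals and asymptotics, {\it J. Phys. A} 44 (2011), 312001; arXiv:1104.2305.
\bibitem{GS} F. Gesztesy and B. Simon, Inverse spectral analysis with partial information on the potential, II. The case of discrete spectrum, {\it Trans. Amer. Math. Soc.} 352 (2000), 2765--2787.
\bibitem{GR} R. C. Gunning and H. Rossi, {\it Analytic Functions of Several Complex Variables}, Prentice-Hall, Englewood Cliffs, 1965.
\bibitem{HR} B. Helffer and D. Robert, Asymptotique des niveaux d'\'energie pour des hamiltoniens \`a un degr\'e de libert\'e, {\it Duke Math. J.} 49 (1982), 853--868.
\bibitem{IMS} K. Ito, M. Mari\~no and H. Shu, TBA equations and resurgent quantum mechanics, {\it J. High Energy Phys.} 01 (2019), 228.
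\bibitem{MR} B. Malgrange and J.-P. Ramis, Fonctions multisommables, {\it Ann. Inst. Fourier} 42 (1992), 353--368.
\bibitem{Ramond} T. Ramond, Odd PT-symmetric oscillators: counting and reality of the spectrum through cross-ratios, arXiv:2612.06010.
\bibitem{Shin} K. C. Shin, Anharmonic oscillators in the complex plane, $\PT$-symmetry, and real eigenvalues, {\it Potential Anal.} 35 (2011), 145--174. Numbering follows arXiv:1008.0905.
\bibitem{Sibuya} Y. Sibuya, {\it Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient}, North-Holland, Amsterdam, 1975.
\bibitem{Voros} A. Voros, The return of the quartic oscillator. The complex WKB method, {\it Ann. Inst. H. Poincar\'e A} 39 (1983), 211--338.
\bibitem{Wilkie} A. J. Wilkie, Diophantine properties of sets definable in o-minimal structures, {\it J. Symbolic Logic} 69 (2004), 851--861.
\end{thebibliography}

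\end{document}
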